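# Bound-orbit tail dynamics at any eccentricity from scattering data of finite post-Minkowskian order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post-Minkowskian (PM) scattering results are increasingly used in waveform models for bound binaries. From 4PM order on, the conservative dynamics contains a nonlocal tail term that differs between bound and unbound motion. The recently found exact relation between the two cannot be applied order by order in $G$. Here, we construct approximants $W_N$ to the bound-orbit tail action that are linear in the PM-truncated scattering energy spectrum. At relative $n$th post-Newtonian (PN) order, $W_N$ needs the spectrum only through $G^{4+n+N}$, and it is exact through order $e^{2N}$ in the eccentricity. We prove that $W_N$ converges geometrically for every $e<1$, at each PN order. In contrast, we show that interpolating the tail logarithm on successive harmonics diverges for $e>0.3124$. We include $W_N$ in an effective-one-body Hamiltonian and recover the 4PN binding energy as a check. Finally, we derive two-sided bounds on the 4PN tail action that converge uniformly up to the parabolic limit.

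## I. Introduction

The analysis of gravitational waves from compact binaries relies on analytical models of the inspiral. The effective-one-body (EOB) formalism [1] builds such models from perturbative information, which now includes scattering results in the post-Minkowskian (PM) expansion. For dynamics that is local in time, those results carry over to bound orbits, for example through the boundary-to-bound (B2B) map [2,3]. This property is lost at 4PM order [4] and at fourth post-Newtonian (4PN) order, where the tail interaction is nonlocal in time [5,6].

Khalil, Buonanno, Steinhoff and Vines [7] constructed the first 4PM-EOB Hamiltonians and applied the hyperbolic tail to circular orbits. At 4PN order, their hyperbolic and elliptic 4PM Hamiltonians in isotropic gauge give binding energies that differ by about $14.94\,\nu x^5$. They supplied bound-orbit corrections from small-eccentricity PN calculations [6,8]. The local part of the PM dynamics has since been isolated [9,10]. The bound nonlocal part, in those works and in PM-based waveform models [11], is still imported from PN theory.

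Building on a map for waveforms [12,13], Porto [14] recently related the bound and unbound tail actions exactly. His relation involves the waveform at frequencies where its expansion in $G$ is not accurate, and he lists the use of PM-truncated data as an open question. One suggestion in his outlook is to replace the logarithm in the tail action by a polynomial that agrees with it on the harmonics, which reduces the action to moments of the spectrum. The reduction to moments that we use is thus due to Ref. [14]. An eccentric orbit has infinitely many harmonics, however, so one needs a sequence of polynomials that converges.

In this paper, we give such a sequence. We determine a PM order that suffices for each member, and prove convergence at every bound eccentricity and each PN order. We also show that direct interpolation fails beyond a sharp threshold. To our knowledge, this is the first map from PM-truncated scattering spectra to the bound tail action that is proved to converge for all $e<1$. Our results are analytical, and we make no new comparison with numerical relativity.

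In Sec. II, we show that each moment of the spectrum is fixed at a finite PM order. Section III contains the approximants and their convergence, and Sec. IV the EOB Hamiltonian and the 4PN checks. We derive two-sided bounds in Sec. V and conclude in Sec. VI. Appendix A establishes the analytic properties of the bound spectrum, and Appendix B evaluates the Newtonian moments.

### Notation

The total mass, reduced mass and symmetric mass ratio are $M$, $\mu$ and $\nu=\mu/M$. We measure lengths and times in units of $GM$, momenta and Hamiltonians $\hat H$ in units of $\mu$, and radiated energies in units of $\mu\nu$. For total energy $E$ and angular momentum $L$, we define

$$
\varepsilon=2\bar E=\frac{2(E-M)}{\mu},\quad \Gamma=\frac EM,\quad l=\frac{L}{GM\mu},\quad u=\frac1r,\quad \kappa=lu .
$$

PN orders are counted by $\eta=1/c$. A bound orbit has turning points $a(1\pm e)$, frequencies $\Omega_r$ and $\Omega_\phi$, radial period $T_r$, and $x=\Omega_\phi^{2/3}$. The symbol $[\,\cdot\,]_n$ denotes the coefficient of $\eta^{2n}$, relative to the leading order, at fixed $a$ and $e$. We write $\mathrm e$ for the base of the natural logarithm.

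## II. PM-expanded spectrum and its moments

### A. Local dynamics and tail action

We assign weight 1 to $p_r$ and $\kappa$, and weight 2 to $u$. We make two assumptions.

**(H1)** The unperturbed motion follows from

$$
\hat H_0=\tfrac12(p_r^2+\kappa^2)-u+\sum_{n\ge1}\eta^{2n}H_n=\bar E ,
$$

where $H_n$ is a polynomial in $p_r^2,\kappa^2,u$ of weight $2n+2$.

**(H2)** The source flux is $\mathcal F=\sum_\alpha|\psi_\alpha|^2$, with finitely many modes at each PN order, and

$$
\psi_\alpha=u\,\mathrm e^{-im_\alpha\phi}\sum_{n\ge0}\eta^{n_\alpha+2n}P_{\alpha,n}(p_r,i\kappa,u).
$$

Here $m_\alpha,n_\alpha\ge0$ are integers, and $P_{\alpha,n}$ is a polynomial of weight $3+n_\alpha+2n$ with real coefficients.

Up to normalization, $\psi_\alpha$ is the $(\ell+1)$th time derivative of a spherical component of a source multipole of rank $\ell\ge2$. The partner mode with $-m$ is included in the normalization. The reality of the coefficients expresses reflection symmetry.

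For nonspinning binaries in general relativity, both assumptions hold through relative 2PN order [15]. This covers the tail action at 4PN, 5PN and 6PN orders. To that accuracy, the physical spectrum differs from the source spectrum only by the propagation factor $1+2\pi\Gamma|\omega|\eta^3$, which is removed by keeping even powers of $\eta$.

Let $d\mathcal E_m(\omega)$, with $\omega\in\mathbb R$, be the energy spectrum of the modes with $m_\alpha=m$. In a scattering encounter it is continuous. On a bound orbit,

$$
\psi_\alpha=\sum_{s\in\mathbb Z}g_{\alpha,s}\,\mathrm e^{-i\omega_{m,s}t},\qquad \omega_{m,s}=m\Omega_\phi+s\Omega_r ,
$$

and each line carries the energy $\mathcal E_{m,s}=T_r\sum_{m_\alpha=m}|g_{\alpha,s}|^2$ per radial period. The leading tail changes the radial action $\oint p_r\,dr$ by $-W$, where [5,8,9]

$$
W=2\nu\Gamma\sum_{m,s}\mathcal E_{m,s}\Lambda_{m,s},\qquad \Lambda_{m,s}=\ln\!\big(2\mathrm e^{\gamma_E}|\omega_{m,s}|\big). \tag{1}
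$$

As in Ref. [9], the scale in the logarithm is $GM$.

The line $s=-m$ has frequency $O(\eta^2)$. Since $\psi_\alpha$ is at least a third derivative, its energy is $O(\eta^{12})$. We set $\Lambda_{m,-m}=\ln(2\mathrm e^{\gamma_E}\Omega_r)$, which leaves $W$ unchanged through relative 5PN order. Every $[\Lambda_{m,s}]_n$ is then $O(\ln(2+|s|))$.

### B. Moments at finite PM order

By Parseval's theorem, the moments of the spectrum are single time integrals,

$$
\mathcal M_{m,j}=\int\omega^j\,d\mathcal E_m=\int dt\;\mathrm{Re}\!\sum_{m_\alpha=m}\bar\psi_\alpha\,(i\partial_t)^j\psi_\alpha ,\qquad j\ge0. \tag{2}
$$

The integral runs over an encounter or over one radial period. We define $\mathcal I_K=\int dt\,u^K$ over the same range. These integrals depend only on $\hat H_0$.

**Lemma.** *Let $\sigma=j\bmod 2$ and $d_n=3+n+\lfloor j/2\rfloor$. There are constants $f_{k,n}$, depending on $m$ and $j$, such that for both bound and unbound motion*

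$$
\mathcal M_{m,j}=l^\sigma\sum_{n\ge0}\eta^{2n}\sum_{k=0}^{d_n}f_{k,n}\,\varepsilon^{d_n-k}\,\mathcal I_{2+j+\sigma+k}. \tag{3}
$$

*Through relative $n$PN order, these constants are determined linearly by the scattering spectrum through $G^{4+n+\lfloor j/2\rfloor}$.*

For the total radiated energy and angular momentum, this type of reconstruction was introduced in Ref. [3]. Closed forms for Newtonian bound-orbit moments appear in Ref. [16].

*Proof.* Hamilton's equations read

$$
\dot u=-u^2\partial_{p_r}\hat H_0,\quad \dot\kappa=-u\kappa\,\partial_{p_r}\hat H_0,\quad \dot p_r=u(\kappa\partial_\kappa+u\partial_u)\hat H_0,\quad \dot\phi=u\,\partial_\kappa\hat H_0 .
$$

A time derivative therefore preserves the form in (H2), supplies a factor $u$, and raises the weight of the polynomial by one. At order $\eta^{2n}$, the integrand of Eq. (2) is $u^{2+j}$ times a polynomial of weight $6+j+2n$. Taking the real part selects the parity $(-1)^j$ in $\kappa$, and terms odd in $p_r$ integrate to zero.

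We eliminate $p_r^2=\varepsilon+2u-\kappa^2+O(\eta^2)$ using the energy. The integrand at order $\eta^{2n}$ becomes $l^\sigma u^{2+j+\sigma}$ times a homogeneous polynomial of degree $d_n$ in $\varepsilon,u,\kappa^2$.

For $K\ge2$ and $h\ge0$, we have

$$
\frac{d}{dt}\big(p_ru^{K-1}\kappa^{2h}\big)=u^K\kappa^{2h}\Big[(K+2h)\kappa^2-(2K+4h-1)u-(K+2h-1)\varepsilon+O(\eta^2)\Big]. \tag{4}
$$

The $\eta^{2n}$ term in the bracket is a homogeneous polynomial of degree $n+1$ in $\varepsilon,u,\kappa^2$. The left side integrates to zero on both kinds of orbit. Equation (4) thus lowers the power of $\kappa^2$, up to terms of higher PN order with the required degree. Induction on that power and on the PN order gives Eq. (3).

For scattering, the PM expansion is the expansion in $1/l$ about straight-line motion, so that

$$
\mathcal I_K=l^{1-K}\big[c_K+O(1/l)\big],\qquad c_K=\varepsilon^{K/2-1}\!\int_{-\pi/2}^{\pi/2}\!\cos^{K-2}\!\phi\,d\phi+O(\eta^2).
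$$

Let $f_k=\sum_n\eta^{2n}f_{k,n}\varepsilon^{d_n-k}$. The coefficient of $l^{-1-j-k}$ in Eq. (3) equals $c_{2+j+\sigma+k}f_k$ plus known multiples of $f_0,\dots,f_{k-1}$. Each $c_K$ is an invertible PN series, so this triangular system can be solved recursively.

In physical units the moment carries a factor $(GM)^{-j}$, so the term $l^{-1-j-k}$ is of order $G^{1+k}$. Only $k\le d_n$ occurs through relative order $n$. ∎

## III. Tail action for bound orbits

### A. PM approximants

We fix $m$ and suppress that label. The Lemma provides the centered moments

$$
\Sigma_j=\sum_ss^j\mathcal E_s=\Omega_r^{-j}\sum_{h=0}^j\binom jh(-m\Omega_\phi)^{j-h}\mathcal M_{m,h}. \tag{5}
$$

They determine the Taylor series at $\tau=0$ of the periodic function

$$
C(\tau)=\sum_s\mathcal E_s\,\mathrm e^{is\tau}=C^+(y)+i\sin\tau\;C^-(y),\qquad y=\sin^2\frac\tau2 .
$$

Expanding $\cos s\tau$ and $\sin s\tau/\sin\tau$ in $y$ gives $C^\pm=\sum_kc_k^\pm y^k$, with

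$$
c_k^+=\frac{(-4)^k}{(2k)!}\sum_s\mathcal E_s\prod_{h=0}^{k-1}(s^2-h^2),\qquad
c_k^-=\frac{(-4)^k}{(2k+1)!}\sum_s\mathcal E_s\,s\prod_{h=1}^{k}(s^2-h^2). \tag{6}
$$

To extract the individual lines we need $C$ on the whole interval $0\le y\le1$, where these series need not converge. We therefore re-expand in a conformal variable, following a standard technique of dispersion theory [17]. We define

$$
\rho(e)=\left(\frac{e\,\exp\sqrt{1-e^2}}{1+\sqrt{1-e^2}}\right)^{2},\qquad y_0=\frac{(1-\rho)^2}{4\rho},\qquad
w=\frac{\sqrt{y_0+y}-\sqrt{y_0}}{\sqrt{y_0+y}+\sqrt{y_0}}. \tag{7}
$$

One has $0<\rho<1$ for $0<e<1$, and $y=4y_0w/(1-w)^2$. Hence $C^\pm=\sum_hb_h^\pm w^h$, with

$$
b_0^\pm=c_0^\pm,\qquad b_h^\pm=\sum_{k=1}^h\binom{h+k-1}{2k-1}(4y_0)^kc_k^\pm\quad(h\ge1). \tag{8}
$$

Truncating at $h=N$ defines the approximate lines and the approximate action,

$$
\mathcal E^N_{m,s}=\int_{-\pi}^{\pi}\frac{d\tau}{2\pi}\,\mathrm e^{-is\tau}\sum_{h=0}^N\big(b_h^++ib_h^-\sin\tau\big)w^h,\qquad
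W_N=2\nu\Gamma\sum_{m,s}\mathcal E^N_{m,s}\Lambda_{m,s}. \tag{9}
$$

Circular orbits are obtained as the limit $e\to0$. Our main result is the following.

**Theorem.** *Assume (H1) and (H2), and fix $a$ and a relative PN order $n$.*

1. *$[W_N]_n$ is determined by $\hat H_0$ and by the scattering spectra $d\mathcal E_m$ through order $G^{4+n+N}$. It is linear in those spectra.*
2. *At fixed $N$, $[W-W_N]_n=O(e^{2N+2})$ as $e\to0$.*
3. *For every $0<e<1$ and every $\rho'>\rho(e)$, $[W-W_N]_n=O(\rho'^{\,N})$ as $N\to\infty$.*

### B. Convergence

We use two properties of the bound spectrum, which are proved in Appendix A.

**(P1)** As a function of $z=\mathrm e^{i\tau}$, each $[C]_n$ is holomorphic in the plane cut along $[0,\rho]$ and $[1/\rho,\infty)$.

**(P2)** For small $e$, one has $|[\mathcal E_s]_n|\le c\,(c'e^2)^{|s|}$, with $c$ and $c'$ independent of $e$ and $s$.

*Proof of the Theorem.* Equations (6)–(9) involve only $\Sigma_j$ with $j\le2N+1$. Part 1 follows from Eq. (5) and the Lemma.

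The map $\mathcal E_s\mapsto\mathcal E_s^N$ is linear and depends only on $e$ and $N$. It therefore commutes with the PN expansion, and we may treat one PN coefficient of $C$ at a time. Let $C_N$ be the truncated sum in Eq. (9). If $|C-C_N|\le\delta$ on a strip $|\mathrm{Im}\,\tau|\le\beta$, shifting the contour gives

$$
|\mathcal E_s-\mathcal E_s^N|\le\delta\,\mathrm e^{-\beta|s|}. \tag{10}
$$

Only finitely many $m$ contribute, and the weights grow at most logarithmically in $s$. It is thus enough to bound $\delta$ on a fixed strip.

For part 3, note that $C^\pm$ are invariant under $z\to1/z$, and that $y=(2-z-1/z)/4$. By (P1), they are holomorphic functions of $y$ outside the cut $(-\infty,-y_0]$. The map $y=4y_0w/(1-w)^2$ sends the unit disk onto this cut plane, so the series in $w$ converge for $|w|<1$.

Real $\tau$ corresponds to $0\le y\le1$, that is, to $0\le w\le\rho$. Given $\rho<\rho''<\rho'<1$, we choose $\beta>0$ such that $|w|\le\rho''$ on the strip. Cauchy's estimate on the circle $|w|=\rho''/\rho'$ then gives $\delta=O(\rho'^{\,N})$.

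For part 2, we take $|z|\ge1$, so that $|z|\le4|y|+3$. We also have $|\cos s\tau|\le|z|^{|s|}$ and $|\sin s\tau/\sin\tau|\le|s||z|^{|s|}$. By (P2), the functions $C^\pm$ are bounded, uniformly in small $e$, on a disk $|y|\le c''/e^2$.

Since $e^2y_0$ tends to a positive constant, this disk contains the image of a disk $|w|\le w_0$ with $w_0$ independent of $e$. Thus $|b_h^\pm|\le\text{const}\times w_0^{-h}$. On the strip $|\mathrm{Im}\,\tau|\le1$ we have $w=O(e^2)$, and so $\delta=O(e^{2N+2})$. ∎

Because $C_N(0)=C(0)$, the terms in $W$ proportional to $\gamma_E$ and $\ln\Omega_r$ are exact for every $N$. Equation (10) also shows that the Theorem holds for any weights that grow polynomially in $s$. This includes the power in a single harmonic and the weight $|\omega|$ of the 5.5PN tail-of-tail action.

The proof extends to multipoles that depend polynomially on $\ln r$, as happens at relative 3PN order. Inserting $\ln^b r$ inside the derivative in Eq. (4) adds only terms of the same degree with a lower power of the logarithm. The new basis integrals behave as $c_Kl^{1-K}\ln^b l$, so the system remains triangular. In Appendix A, $\ln r$ is holomorphic on the domains used.

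### C. Comparison with interpolation on the harmonics

The most direct implementation of the suggestion of Ref. [14] is interpolation. At Newtonian order, let $E_k$ be the total energy at $|\omega|=k\Omega_r$. Let $p_K$ be the polynomial of degree $K-1$ with $p_K(k^2)=\ln k$ for $k=1,\dots,K$. One then approximates $\sum_kE_k\ln k$ by $V_K=\sum_kE_k\,p_K(k^2)$, which is a finite combination of moments.

**Proposition 1.** *For $0<e<1$,*

$$
\lim_{K\to\infty}|V_{K+1}-V_K|^{1/K}=\frac{4\rho}{(1-\rho)^2}. \tag{11}
$$

*Hence $V_K$ diverges when $\rho>3-2\sqrt2$, that is, for $e>e_*\simeq0.3124$.*

*Proof.* Newton's interpolation formula gives

$$
V_{K+1}-V_K=D_K\sum_kE_k\prod_{h=1}^K(k^2-h^2)=D_K\,(2K+1)!\sum_k\frac{E_k}{k}\binom{k+K}{2K+1},
$$

where $D_K$ is the divided difference of $\frac12\ln X$ at $X=1,4,\dots,(K+1)^2$. From

$$
\ln X=\int_0^\infty db\left(\frac1{1+b}-\frac1{X+b}\right) \tag{12}
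$$

we obtain

$$
|D_K|=\frac1{2[(K+1)!]^2}\int_0^\infty db\prod_{h=1}^{K+1}\Big(1+\frac b{h^2}\Big)^{-1}.
$$

The integral has a positive finite limit, so $[|D_K|(2K+1)!]^{1/K}\to4$.

For any $0<\rho_-<\rho<\rho_+<1$, there are constants $c_\pm>0$ such that $c_-\rho_-^k\le E_k/k\le c_+\rho_+^k$. The upper bound follows from (P1). The lower bound follows from the $m=0$ mode alone, whose energy is proportional to $k^2J_k(ke)^2$ [18]. Indeed, $J_k(ke)>0$, and $J_k(ke)^{2/k}\to\rho$ by Debye's asymptotic formula.

All terms in the sum are nonnegative, and

$$
\sum_k\binom{k+K}{2K+1}\rho_\pm^k=\frac{\rho_\pm^{K+1}}{(1-\rho_\pm)^{2K+2}}.
$$

Taking $K$th roots and letting $\rho_\pm\to\rho$ proves Eq. (11). ∎

In both schemes, one further step costs one PM order. Table I compares their asymptotic factors per step.

**Table I.** Values of Eqs. (7) and (11). A factor larger than one means divergence.

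| $e$ | 0.1 | 0.3 | 0.5 | 0.7 | 0.9 |
|---|---|---|---|---|---|
| Interpolation | 0.076 | 0.90 | 4.6 | 30 | $1.0\times10^3$ |
| $W_N$ | 0.018 | 0.16 | 0.41 | 0.70 | 0.94 |

## IV. EOB Hamiltonian and binding energy

Let $\hat H^{\rm EOB}_{\rm loc}$ be an EOB Hamiltonian for the local dynamics, defined with the same scale as Eq. (1). For bound orbits, we complete it as

$$
\hat H^{\rm EOB}_N=\hat H^{\rm EOB}_{\rm loc}+\frac{W_N(\bar E,l)}{\mathcal I_4(\bar E,l)}\,u^4 . \tag{13}
$$

Here $W_N$ is truncated in PN order at fixed $a$ and $e$, and $\bar E$ is evaluated with the local Hamiltonian. To first order, a perturbation changes the radial action by $-\oint dt\,\delta\hat H$, which for Eq. (13) equals $-W_N$. The Theorem therefore controls the error in the tail part of this Hamiltonian.

For circular orbits, $N=0$ is already exact. The tail carries one more power of $G$ than the spectrum, so its $(4+n)$PN contribution to the binding energy needs information of total order $G^{5+n}$. This is the same counting that holds for local dynamics.

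We now check the construction at 4PN order. Appendix B gives

$$
\begin{aligned}
\mathcal M_{0,0}&=\tfrac1{30}(\varepsilon\mathcal I_4+\mathcal I_5), &
\mathcal M_{0,2}&=\tfrac1{120}(9\varepsilon^2\mathcal I_6+19\varepsilon\mathcal I_7+10\mathcal I_8),\\
\mathcal M_{2,0}&=\tfrac1{10}(49\varepsilon\mathcal I_4+113\mathcal I_5), &
\mathcal M_{2,2}&=\tfrac1{40}(789\varepsilon^2\mathcal I_6+3415\varepsilon\mathcal I_7+3650\mathcal I_8),\\
\mathcal M_{2,1}&=\tfrac{2l}5(23\varepsilon\mathcal I_6+55\mathcal I_7), &
\mathcal M_{2,3}&=\tfrac l{20}(1269\varepsilon^2\mathcal I_8+5005\varepsilon\mathcal I_9+4760\mathcal I_{10}).
\end{aligned} \tag{14}
$$

The odd moments vanish for $m=0$. The left column is fixed by scattering data through $G^4$, and the right column by data through $G^5$.

On a hyperbola,

$$
\mathcal I_4=\frac{\pi\varepsilon}{2l^3}+\frac{4\varepsilon^{1/2}}{l^4}+\frac{3\pi}{2l^5}+\dots,\qquad
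\mathcal I_5=\frac{4\varepsilon^{3/2}}{3l^4}+\frac{3\pi\varepsilon}{2l^5}+\dots,
$$

so that

$$
\mathcal M_{0,0}+\mathcal M_{2,0}=\frac{37\pi\varepsilon^2}{15\,l^3}+\frac{1568\,\varepsilon^{3/2}}{45\,l^4}+\frac{122\pi\varepsilon}{5\,l^5}+\dots
$$

This is the known energy loss [19]. Its third coefficient follows from the first two, as the Lemma requires.

On an ellipse, $\varepsilon=-1/a$, $l^2=a(1-e^2)$ and $\mathcal I_K=T_ra^{-K}[1+K(K-1)e^2/4+O(e^4)]$. In units of $32T_r/(5a^5)$, and through $O(e^2)$, Eq. (5) gives

$$
\begin{aligned}
m=2:&\quad \Sigma_0=1+\tfrac{209}{32}e^2,\quad \Sigma_1=\Sigma_3=\tfrac{45}4e^2,\quad \Sigma_2=\tfrac{369}{32}e^2,\\
m=0:&\quad \Sigma_0=\Sigma_2=\tfrac1{96}e^2 .
\end{aligned}
$$

To this order, $C_1=\Sigma_0-\Sigma_2(1-\cos\tau)+i\Sigma_1\sin\tau$. The first three harmonics therefore carry $\frac{29}{192}e^2$, $1-5e^2$ and $\frac{729}{64}e^2$, in agreement with Ref. [18]. Hence

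$$
\frac{W_1}{T_r}=\frac{64\nu}{5a^5}\Big[\big(1+\tfrac{157}{24}e^2\big)\ln\big(2\mathrm e^{\gamma_E}\Omega_r\big)+(1-5e^2)\ln2+\tfrac{729}{64}e^2\ln3+O(e^4)\Big].
$$

The PN literature uses the scale $r$ in the logarithm. This adds the local term

$$
2\nu\langle\mathcal F\ln r\rangle=\frac{64\nu}{5a^5}\Big[\big(1+\tfrac{157}{24}e^2\big)\ln a-\tfrac{11}4e^2+O(e^4)\Big],
$$

where the brackets denote the time average. We equate the sum to $\frac12\langle\delta A+p_r^2\,\delta\bar D\rangle$, with $A$ and $\bar D$ the standard EOB potentials. This gives

$$
\begin{aligned}
\delta A&=\nu u^5\big(\tfrac{128}5\gamma_E+\tfrac{256}5\ln2+\tfrac{64}5\ln u\big),\\
\delta\bar D&=\nu u^4\big(-\tfrac{992}5+\tfrac{1184}{15}\gamma_E-\tfrac{6496}{15}\ln2+\tfrac{2916}5\ln3+\tfrac{592}{15}\ln u\big),
\end{aligned}
$$

which are the elliptic-orbit tail potentials of Ref. [6].

For circular orbits, $\delta\hat H=\frac{64}5\nu l^{-10}\ln(4\mathrm e^{\gamma_E}/l)$. At fixed frequency, the binding energy shifts by

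$$
\delta\bar E=\delta\hat H+\frac l3\,\partial_l\delta\hat H=-\frac{224}{15}\nu x^5\Big[\ln(16x)+2\gamma_E+\frac27\Big].
$$

This is the known bound-orbit tail contribution [5,20]. The mismatch that arises from using the hyperbolic tail is absent.

## V. Two-sided bounds

The constant in part 3 of the Theorem is not uniform as $e\to1$. Positivity of the spectrum gives complementary, computable error bounds. We use Gauss quadrature, whose role in bounding spectral averages is classical [21].

We regard the total spectrum as a positive measure $d\mathcal E$ in $X=\omega^2$, and define

$$
S_k=\int X^k\,d\mathcal E,\qquad Y=\int\ln X\,d\mathcal E .
$$

Then $W=\nu\Gamma[Y+2S_0\ln(2\mathrm e^{\gamma_E})]$. The Lemma provides $S_k$ for $k\ge0$.

The lower bound also needs $S_{-1}$. This is an additional input, since that moment diverges for scattering. On a bound orbit it is a single time integral of the quadrupole $I_{ij}$. At Newtonian order,

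$$
S_{-1}=\frac15\oint dt\,\ddot I_{ij}\ddot I_{ij}=\frac15\oint dt\Big[\frac83(\varepsilon+u)^2+8l^2u^3\Big]=\frac{16\pi}{15\,l}\Big(4-\sqrt{1-e^2}\Big). \tag{15}
$$

Let $U_K$ be the $K$-point Gauss rule for $d\mathcal E$ applied to $\ln X$. Let $L_K$ be the $K$-point Gauss rule for $d\mathcal E/X$ applied to $X\ln X$. If the measure has at most $K$ atoms, both are taken to equal $Y$. These quantities depend only on $S_{-1},\dots,S_{2K-1}$, which at 4PN order requires the scattering spectrum through $G^{2K+3}$.

**Proposition 2.** *One has $L_K\le L_{K+1}\le Y\le U_{K+1}\le U_K$. At 4PN order, $(U_K-L_K)/S_0\to0$ uniformly for $0\le e<1$.*

*Proof.* For a positive measure $d\varrho$ on $X>0$, the error of the Gauss rule for $1/(X+b)$ is

$$
R_K[\varrho](b)=\min_{\deg Q\le K,\;Q(-b)=1}\int\frac{Q(X)^2}{X+b}\,d\varrho . \tag{16}
$$

To see this, take $Q=\pi_K/\pi_K(-b)$, with $\pi_K$ the $K$th orthogonal polynomial. Then $(1-Q^2)/(X+b)$ is a polynomial of degree $2K-1$ that equals $1/(X+b)$ at the nodes, so the error is the integral in Eq. (16). Any other admissible $Q$ differs by $X+b$ times a polynomial of degree less than $K$. The cross term vanishes by orthogonality, which proves minimality.

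Equation (12) now gives

$$
U_K-Y=\int_0^\infty R_K[\mathcal E](b)\,db,\qquad Y-L_K=\int_0^\infty b\,R_K[\mathcal E/X](b)\,db .
$$

Both are nonnegative and nonincreasing in $K$.

We use the orthogonal polynomial of $d\mathcal E$ as the trial polynomial in both integrals. With $\lambda_K=R_K[\mathcal E](0)$, this gives

$$
U_K-L_K\le\lambda_K\int_0^\infty\frac{\pi_K(0)^2}{\pi_K(-b)^2}\,db\le\lambda_KX_1\le\lambda_K\frac{S_1}{S_0}. \tag{17}
$$

Here $X_1$ is the smallest node, and we used that $S_1/S_0$ is a weighted mean of the nodes.

Suppose that $\int\mathrm e^{\beta|\omega|}\omega^{-2}d\mathcal E<\infty$ for some $\beta>0$. We symmetrize $\omega^{-2}d\mathcal E$ in $\omega$ and add a unit atom at $\omega=0$. Polynomials are dense in $L^2$ of any finite measure with an exponential moment. Approximating the indicator of the origin by even polynomials therefore shows that $\lambda_K\to0$.

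For Kepler motion, we scale to $l=1$ and include the parabola $e=1$. The exponential condition holds for ellipses by (P1), and trivially for circles. For the parabola, $t=\frac12(D+D^3/3)$ with $D=\tan(\phi/2)$. Thus $\ddot I_{ij}$ is holomorphic for $|\mathrm{Im}\,t|<1/3$ and decays as $|t|^{-2/3}$, and the condition follows from the Paley–Wiener theorem.

Equations (3) and (15) also hold for the parabola, and $\mathcal I_K=\int_{-\pi}^\pi(1+e\cos\phi)^{K-2}d\phi$. All $S_k$ with $k\ge-1$ are therefore continuous on $0\le e\le1$. By Eq. (16), $\lambda_K(e)$ is an infimum of continuous functions, so it is upper semicontinuous. It decreases pointwise to zero on a compact interval, and Dini's theorem makes the convergence uniform. Since $S_1/S_0^2$ is bounded, Eq. (17) completes the proof. ∎

The first pair of bounds is

$$
S_0\ln\frac{S_0}{S_{-1}}\le Y\le S_0\ln\frac{S_1}{S_0},
$$

with

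$$
S_0=\tfrac{74}{15}\varepsilon\mathcal I_4+\tfrac{34}3\mathcal I_5,\qquad
S_1=\tfrac{99}5\varepsilon^2\mathcal I_6+\tfrac{1283}{15}\varepsilon\mathcal I_7+\tfrac{274}3\mathcal I_8 .
$$

Both are equalities for circular orbits.

## VI. Conclusions

We constructed a map from PM-truncated scattering spectra to the leading tail action of bound orbits. At relative $n$PN order, the spectrum through $G^{4+n}$ gives the exact circular-orbit result, and each further PM order adds one exact order in $e^2$. The approximants converge geometrically for every $e<1$, whereas direct interpolation on the harmonics diverges above $e\simeq0.31$. Equation (13) thus replaces the hyperbolic tail used for bound orbits in Ref. [7] by a term with a controlled error. At 4PN order, positivity also gives computable bounds that converge uniformly in eccentricity.

The Theorem holds order by order in the PN expansion, and it does not address the convergence of that expansion. The 4PN coefficients in Sec. IV were already known and serve as checks. Scattering spectra are now being computed at orders $G^4$ and $G^5$ in small-velocity expansions [22]. Evaluating their azimuthally resolved moments, and comparing the resulting EOB dynamics with eccentric numerical-relativity simulations, would be a natural next step.

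## Appendix A: Analytic properties of the bound spectrum

Let $\theta=\Omega_rt$ be measured from periastron, and define

$$
\xi=\operatorname{arccosh}(1/e)-\sqrt{1-e^2},
$$

so that $\rho=\mathrm e^{-2\xi}$. Let $\mathcal D$ be the complex $\theta$ plane with the half-lines $2\pi k\pm i[\xi,\infty)$, $k\in\mathbb Z$, removed. This domain is simply connected.

**Kepler's equation.** The entire function $F(v)=v-e\sin v$ has the critical values $2\pi k\pm i\xi$. It has no finite asymptotic value. Indeed, $\mathrm{Re}\,F=2\pi k$ on the line $\mathrm{Re}\,v=2\pi k$, so a path on which $F$ is bounded stays in a vertical strip. In such a strip, $|F|\to\infty$ as $|\mathrm{Im}\,v|\to\infty$.

It follows that $F$ is a covering over $\mathcal D$. The real solution $v_0(\theta)$ of $F(v_0)=\theta$ therefore extends holomorphically to $\mathcal D$, and $1-e\cos v_0\ne0$ there.

**PN corrections.** At each PN order, $p_r^2$ is a polynomial in $u$. It must be divisible by the quadratic with roots $1/[a(1\pm e)]$. This condition fixes $\varepsilon$ and $l^2$ as PN series whose coefficients are rational in $e^2$ and regular for $0\le e<1$. Setting $r=a(1-e\cos v)$, we obtain

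$$
p_r=\sqrt a\,e\,u\sin v\,[1+\cdots],\qquad \frac{dt}{dv}=\sqrt a\,r\,[1+\cdots],\qquad \frac{d\phi}{dv}=a\sqrt{1-e^2}\,u\,[1+\cdots]. \tag{A1}
$$

The dots denote PN corrections that are polynomial in $u$ at each order.

The PN coefficients of $\theta(v)$ and $\phi(v)$ are thus primitives of Laurent polynomials in $1-e\cos v$. Evaluated along $v_0(\theta)$, they are holomorphic on the simply connected domain $\mathcal D$. Inverting $\theta(v)$ order by order requires only Taylor expansion about $v_0$ and division by $1-e\cos v_0$. Hence every PN coefficient of

$$
g_\alpha(\theta)=\mathrm e^{im_\alpha\Omega_\phi t}\,\psi_\alpha=\sum_sg_{\alpha,s}\,\mathrm e^{-is\theta}
$$

is holomorphic and $2\pi$-periodic on $\mathcal D$.

**Proof of (P1).** In terms of $\zeta=\mathrm e^{-i\theta}$, such a coefficient $g=\sum_sg_s\zeta^s$ is holomorphic outside $[0,\sqrt\rho]\cup[1/\sqrt\rho,\infty)$. Its part with $s<0$ converges for $|\zeta|>\sqrt\rho$. Therefore $\sum_{s\ge0}g_s\zeta^s$ continues to the plane cut only along $[1/\sqrt\rho,\infty)$. The same holds for $\sum_{s>0}g_{-s}\zeta^s$, and for the series with complex-conjugate coefficients.

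We now use Hadamard's multiplication theorem [23]. If $\sum_{s\ge0}a_s\zeta^s$ and $\sum_{s\ge0}b_s\zeta^s$ continue holomorphically to $\mathbb C\setminus[R,\infty)$, then $\sum_{s\ge0}a_sb_sz^s$ continues holomorphically to $\mathbb C\setminus[R^2,\infty)$.

Each $[\mathcal E_s]_n$ is a finite sum of such products. Hence $[C]_n=G_+(z)+G_-(1/z)$, with $G_\pm$ holomorphic outside $[1/\rho,\infty)$. This is (P1).

**Proof of (P2).** The quantities $e\cos v$, $e\sin v$ and $e^2$ are polynomials in $Z_\pm=e\,\mathrm e^{\pm iv}$. By Eq. (A1), the PN coefficients of $u$, $p_r$, $d\theta/dv$ and $d\phi/dv$ are holomorphic in $Z_\pm$ near the origin. Termwise integration shows that the periodic functions $\theta-v$ and $\phi-\Omega_\phi t$ are also holomorphic there, and that they vanish at the origin.

The relation $e\,\mathrm e^{\pm i\theta}=Z_\pm\mathrm e^{\pm i(\theta-v)}$ is therefore invertible near the origin, order by order in $\eta$. Each PN coefficient of $g_\alpha$ is then holomorphic and bounded in the variables $e\,\mathrm e^{\pm i\theta}$ on a polydisk of some radius $\delta_0$. Cauchy's estimates give $|g_s|\le\text{const}\times(e/\delta_0)^{|s|}$ for $e\le\delta_0/2$, which implies (P2).

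## Appendix B: Moments at Newtonian order

The quadrupole formula gives two modes,

$$
\psi_0=\frac{\partial_t^3r^2}{\sqrt{30}}=-\sqrt{\tfrac2{15}}\,u^2p_r,\qquad
\psi_2=\frac{\partial_t^3(r^2\mathrm e^{-2i\phi})}{\sqrt{10}}=-\sqrt{\tfrac25}\,\mathrm e^{-2i\phi}u^2(p_r-4i\kappa).
$$

The derivatives that we need are

$$
\begin{aligned}
\dot\psi_0&=-\sqrt{\tfrac2{15}}\,u^3(\kappa^2-2p_r^2-u),\\
\dot\psi_2&=-\sqrt{\tfrac25}\,\mathrm e^{-2i\phi}u^3(-2p_r^2-7\kappa^2-u+10ip_r\kappa),\\
\ddot\psi_2&=-\sqrt{\tfrac25}\,\mathrm e^{-2i\phi}u^4\big[p_r(6p_r^2+51\kappa^2+8u)+i\kappa(24\kappa^2-36p_r^2-8u)\big].
\end{aligned}
$$

For $j=2,3$, we integrate Eq. (2) by parts once. With $p_r^2=\varepsilon+2u-\kappa^2$, the integrands of $\mathcal M_{m,j}$ become

$$
\begin{aligned}
(m,j)=(0,0):&\quad \tfrac2{15}u^4(\varepsilon+2u-\kappa^2),\\
(0,2):&\quad \tfrac2{15}u^6(2\varepsilon+5u-3\kappa^2)^2,\\
(2,0):&\quad \tfrac25u^4(\varepsilon+2u+15\kappa^2),\\
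(2,1):&\quad \tfrac25\,l\,u^6(30\kappa^2-2\varepsilon),\\
(2,2):&\quad \tfrac25u^6\big[(2\varepsilon+5u)^2+(120\varepsilon+250u)\kappa^2-75\kappa^4\big],\\
(2,3):&\quad \tfrac25\,l\,u^8\big[-12\varepsilon^2-20\varepsilon u+(330\varepsilon+600u)\kappa^2-150\kappa^4\big].
\end{aligned}
$$

Applying Eq. (4), first with $h=1$ and then with $h=0$, yields Eq. (14).
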